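# The binding number of the unit cotangent bundle of a closed surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $g\ge1$ we construct a genus one Lefschetz fibration on the disk cotangent bundle of the genus $g$ surface, with three singular fibers and with $2g+1$ boundary components in the fiber. We prove that no genus one open book with fewer binding components supports the canonical contact structure. The binding number is therefore $2g+1$, which answers a question of Ozbagci. We also determine the binding number for every closed nonorientable surface.

## 1. Introduction

For a closed connected surface $\Sigma$, let $DT^*\Sigma$ be its disk cotangent bundle with the symplectic orientation. Let $\xi_{can}$ be the canonical contact structure on the boundary $ST^*\Sigma$. Write $\Sigma_g$ for the orientable surface of genus $g$ and $N_k=\#^k\mathbb{RP}^2$.

The *support genus* of a contact structure is the least page genus of a supporting open book. The *binding number* $\operatorname{bn}$ is the least number of binding components among supporting open books of that genus [EO].

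### Previous results

For $S^2$ the support genus is $0$ and the binding number is $2$. For $g\ge1$, the support genus of $(ST^*\Sigma_g,\xi_{can})$ is $1$. This follows from Etnyre's obstruction [Et] and constructions of Birkhoff–Fried, Massot and Van Horn-Morris; see [Oz, DO]. The known bounds on the binding number are as follows.

* Ozbagci [Oz] constructed a genus one Lefschetz fibration on $DT^*\Sigma_g$ with $4g+4$ boundary components and $2g+6$ singular fibers. He asked for the value of the binding number.
* Dehornoy and Ozbagci [DO, §7] reduced these numbers to $4g$ and $2g+2$, and obtained
$$2g\le \operatorname{bn}(ST^*\Sigma_g,\xi_{can})\le 4g .$$
These are the best general bounds I have found in the literature. Their open book is also the one used in the recent paper [St].
* For $g=1$, Van Horn-Morris [V] found a supporting genus one open book with three binding components.
* Oba and Ozbagci [OO] showed that $(ST^*N_k,\xi_{can})$ has a planar open book with $2k+2$ binding components. It comes from a Lefschetz fibration with $k+2$ singular fibers.

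### New results

For $k\ge1$, let $r(k)\in\{0,1,2,3\}$ be the remainder of $k-1$ modulo $4$.

**Theorem A.** For all $g\ge1$ and $k\ge1$,
$$\operatorname{bn}(ST^*\Sigma_g,\xi_{can})=2g+1,\qquad \operatorname{bn}(ST^*N_k,\xi_{can})=k+3+r(k).$$

Both minima are attained by explicit Lefschetz fibrations. We write $t_\gamma$ for the right-handed Dehn twist about $\gamma$, and compose twists as maps.

**Theorem B.**

1. Let $g\ge1$ and $\Lambda=\{(x,y)\in\mathbb Z^2: x+y\equiv0 \bmod (2g+1)\}$. Let $F$ be the torus $\mathbb R^2/\Lambda$ with small disks removed around the $2g+1$ points of $\mathbb Z^2/\Lambda$. Let $\gamma_1,\gamma_2,\gamma_3\subset F$ be the images of the lines
$$y=\tfrac12,\qquad x=\tfrac12,\qquad x-y=\tfrac12 .$$
Then $DT^*\Sigma_g$ has a Lefschetz fibration over $D^2$ with fiber $F$ and monodromy factorization $t_{\gamma_1}t_{\gamma_2}t_{\gamma_3}$. No Lefschetz fibration $DT^*\Sigma_g\to D^2$, of any fiber genus, has fewer than three critical points.
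2. $DT^*N_k$ has a Lefschetz fibration over $D^2$ with $3+r(k)$ critical points, whose fiber is planar with $k+3+r(k)$ boundary components.

In both cases the boundary open book supports $\xi_{can}$.

Sections 2 and 3 prove Theorem B. Sections 4 and 5 prove the lower bounds in Theorem A. These bounds apply to all supporting open books, with no positivity assumption on the monodromy.

**Sources of ideas.** We simplify Johns' fibrations [J] by Hurwitz moves and destabilizations, tools also used in [OO]. The number $2g+1$ is suggested by Dehornoy's one-holed torus Birkhoff sections for triangle orbifolds [D], which can be lifted to a cyclic cover of degree $2g+1$. For bipartite graphs on the torus, fibers of the kind used in Section 2 are familiar from dimer models [FU]. Section 4 uses Eliashberg's method of capping off an open book [El].

## 2. Lefschetz fibrations from trivalent graphs

### 2.1. Words and moves

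Let $F$ be a compact connected oriented surface with nonempty boundary. A *word* $(\gamma_1,\dots,\gamma_m)$ of simple closed curves on $F$ determines a Lefschetz fibration over $D^2$ with monodromy $t_{\gamma_1}\cdots t_{\gamma_m}$. Its total space is $F\times D^2$ with 2-handles attached along the $\gamma_i$ in successive fibers, with framing $-1$ relative to the fiber [GS, §8.2].

We say that the word *presents* $\Sigma$ if there is an orientation-preserving diffeomorphism from this total space to $DT^*\Sigma$ under which the boundary open book supports $\xi_{can}$. Two standard moves preserve this property (see [OO, §2]).

* **Hurwitz move.** Replace consecutive entries $(b,c)$ by $(t_b(c),b)$. In particular, disjoint consecutive curves may be exchanged.
* **Destabilization.** If a properly embedded arc meets one entry transversely in one point and misses all the others, delete that entry and cut $F$ along the arc.

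A graph with a counterclockwise cyclic order of the half-edges at each vertex thickens to an oriented surface, its *ribbon surface*.

**Lemma 1.** Let $b,c$ be embedded cycles in such a graph whose intersection is a path $P$. Suppose that $c$ turns left onto $b$ at one end of $P$ and turns right off $b$ at the other. Then $t_b(c)$ is obtained from $c$ by replacing $P$ with the complementary path of $b$.

*Proof.* In an annular neighborhood of $b$, the curve $c$ is a single arc from one side to the other, which runs leftward along $P$. The twist adds one full rightward circuit of $b$. This cancels $P$ and leaves the complementary path. ∎

### 2.2. Johns' fibration

Take a handle decomposition of $\Sigma$, which need not be orientable. Let $a_v$ be the boundary circle of the 0-handle $v$. Shrink each attaching interval of a 1-handle to a point. The two sides of a 1-handle $e$ then form a circle $b_e$. The union of all the $a_v$ and $b_e$ is a 4-valent graph, and the boundaries $c_1,\dots,c_m$ of the 2-handles are closed paths in it.

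At a vertex of this graph, name the half-edges $a^+,a^-,b^+,b^-$ so that the boundaries of the 2-handles join $a^+$ to $b^+$ and $a^-$ to $b^-$. Give them the counterclockwise order
$$(a^+,b^-,a^-,b^+). \tag{1}$$
This cyclic order is unchanged if $+$ and $-$ are exchanged.

The resulting ribbon surface is a plumbing of annuli with cores $a_v$ and $b_e$. The $c_i$ are the disjoint curves obtained by resolving every crossing so that $a_v$ turns left onto $b_e$.

**Theorem 2** (Johns [J, Theorem 1.1 and §4.3]). On this surface, the word consisting of all the $a_v$, then all the $b_e$, then all the $c_i$, presents $\Sigma$.

This construction is recalled in [OO, §3] and [Oz, §3]. For other treatments of the fibration associated with a Morse function, see [DO] for orientable surfaces and [Gi] for arbitrary closed manifolds.

### 2.3. One vanishing cycle for each face

Call a connected trivalent graph $G\subset\Sigma$ *admissible* if:

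* its complement is a union of open disks, the *faces*, numbered $1,\dots,m$;
* the three corners at each vertex belong to three different faces.

The boundary of face $i$ is then an embedded cycle $\gamma_i\subset G$.

At a vertex with faces $i<j<l$, let $e_{ij},e_{jl},e_{il}$ be the edges separating the indicated pairs of faces. Give them the counterclockwise order
$$(e_{ij},e_{jl},e_{il}), \tag{2}$$
and let $F(G)$ be the resulting ribbon surface. In general, $F(G)$ differs from the neighborhood of $G$ in $\Sigma$.

**Proposition 3.** The word $(\gamma_1,\dots,\gamma_m)$ on $F(G)$ presents $\Sigma$.

*Proof.* Apply Theorem 2 to the handle decomposition given by the vertices, edges and faces of $G$. Write $a_v^i$ and $b_e^i$ for the arcs of $a_v$ and $b_e$ adjacent to face $i$.

*Step 1: removing the $b_e$.* Let $B_i$ be the list of those $b_e$ for which $i$ is the smaller of the two adjacent faces. The $b_e$ are pairwise disjoint, and the members of $B_i$ miss $c_h$ for $h<i$. So we may reorder the word as
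$$\big((a_v)_v,\ B_1,c_1,\ B_2,c_2,\ \dots,\ B_m,c_m\big).$$
Move each $B_i$ to the right of $c_i$ by Hurwitz moves, and call the new curve $c_i'$.

Suppose $e$ separates faces $i<j$. By (1), the curve $c_i$ turns left onto $b_e^i$ and turns right off it. By Lemma 1, $c_i'$ uses $b_e^j$ in place of $b_e^i$. Now $b_e$ is the only entry using the edge $b_e^i$. Destabilize along the cocore of this edge, for every $e$.

In the remaining graph, the circles $a_v$ are joined by one edge for each edge $e$ of $G$. We again call this edge $e$. If $e$ separates faces $i<j$, then by (1) the counterclockwise order at its endpoint on $a_v$ is
$$(a_v^i,\ e,\ a_v^j). \tag{3}$$
Thus a path arriving along $e$ turns left onto the arc of $a_v$ with the smaller label.

*Step 2: removing the $a_v$.* Let $A_i$ be the list of those $a_v$ for which $i$ is the smallest face at $v$. Its members miss $c_h'$ for $h<i$. So we may reorder the word as
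$$(A_1,c_1',\ \dots,\ A_m,c_m').$$
Move each $A_i$ to the right of $c_i'$.

Let $v$ have faces $i<j<l$. Then $c_i'\cap a_v=a_v^i$. By (3), the curve $c_i'$ turns left onto this arc and turns right off it. By Lemma 1, the move replaces $a_v^i$ by $a_v^j\cup a_v^l$. Now only $a_v$ uses the edge $a_v^i$. Destabilize along its cocore, for every $v$.

After this, $a_v^j$ simply prolongs $e_{ij}$, and $a_v^l$ prolongs $e_{il}$. One trivalent vertex remains for each $v$. By (3), its cyclic order is $(a_v^j,e_{jl},a_v^l)$, which is (2). So the surface is $F(G)$, and the remaining word is $(\gamma_1,\dots,\gamma_m)$. ∎

## 3. Proof of Theorem B

Suppose the edges of a finite connected trivalent graph $G$ are labelled $12$, $23$, $13$, with all three labels at each vertex. For $i=1,2,3$, the edges whose label contains $i$ form a disjoint union of cycles, the *$i$-cycles*. Attaching a disk along each of these cycles gives a closed surface $\Sigma(G)$. If there is exactly one $i$-cycle for each $i$, then $G\subset\Sigma(G)$ is admissible with three faces.

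If $G$ is bipartite, then $\Sigma(G)$ is orientable. To see this, use the cyclic order $(12,23,13)$ at one class of vertices and its reverse at the other. The boundary components of this oriented ribbon surface are exactly the $i$-cycles.

Triangulate $\mathbb R^2$ by the lines on which one of the functions
$$\ell_1=y,\qquad \ell_2=x,\qquad \ell_3=x-y$$
is an integer. Let $H$ be the dual honeycomb graph. Label its edges $12$, $23$ or $13$ according as they cross a diagonal, horizontal or vertical side.

At every vertex of $H$, the counterclockwise order in the plane is $(12,23,13)$, as required by (2). The edges whose label contains $i$ form one infinite path in each strip $j<\ell_i<j+1$, $j\in\mathbb Z$. This path is isotopic to the midline of the strip.

For odd $p\ge1$, let $\Lambda_p=\{(x,y)\in\mathbb Z^2:x+y\equiv0\bmod p\}$. This lattice contains $(1,-1)$ and $(p,0)$. Since $p$ is odd,
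$$\ell_i(\Lambda_p)=\mathbb Z\qquad(i=1,2,3). \tag{4}$$

### Orientable surfaces

Let $p=2g+1$ and $G=H/\Lambda_p$. This graph is bipartite, with $2p$ vertices and $3p$ edges. By (4), it has exactly one $i$-cycle for each $i$. Hence $\Sigma(G)$ is orientable with Euler characteristic $3-p=2-2g$, so it is $\Sigma_g$.

The surface $F(G)$ is a regular neighborhood of $G$ in $\mathbb R^2/\Lambda_p$. This is the surface $F$ of Theorem B, and the three cycles are isotopic to the three stated curves. Proposition 3 gives the fibration.

Next suppose that a Lefschetz fibration has two vanishing cycles $\delta_1,\delta_2$. A nonzero class in $H_2$ of its total space corresponds to a nontrivial relation $x_1[\delta_1]+x_2[\delta_2]=0$ in $H_1$ of the fiber. By the handle description, its square is
$$-x_1^2-x_2^2\pm x_1x_2\,(\delta_1\cdot\delta_2).$$
The relation makes the last term zero, so the square is negative. The same holds with fewer vanishing cycles. But the zero section of $DT^*\Sigma_g$ is a nonzero class of square $2g-2\ge0$. This proves part 1.

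### Nonorientable surfaces with $k\equiv1\pmod 4$

Write $k=2p-1$ with $p$ odd. Let
$$\Gamma=\{z\mapsto\pm z+\lambda:\ \lambda\in2\Lambda_p\}.$$
This group preserves $H$, its labels, and the orientation of the plane. The points with nontrivial stabilizer lie in $\Lambda_p\subset\mathbb Z^2$, so $\Gamma$ acts freely near $H$. The quotient $\mathbb R^2/\Gamma$ is a torus modulo its elliptic involution, hence a sphere.

The graph $G=H/\Gamma$ has $4p$ vertices and $6p$ edges. By (4), $\Gamma$ acts on the values of $\ell_i$ by all maps $t\mapsto\pm t+2j$, $j\in\mathbb Z$. These maps are transitive on $\frac12+\mathbb Z$, so $G$ has exactly one $i$-cycle for each $i$.

Thus $\chi(\Sigma(G))=3-2p=2-k$. This number is odd, so $\Sigma(G)=N_k$. The surface $F(G)$ is a neighborhood of $G$ in the sphere, and so is planar.

### Adding a crosscap

Let $G_0\subset\mathbb{RP}^2$ be the graph just constructed for $p=1$. Let $G\subset\Sigma$ be admissible, with $m$ faces and with $F(G)$ planar. Choose an edge of $G$ separating faces $i<j$, and an edge of $G_0$ labelled $12$.

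Form $\Sigma\#\mathbb{RP}^2$ at the midpoints of these two edges. Glue so that the cut edges join up and faces $1,2$ of $G_0$ merge with faces $i,j$ respectively. Give face $3$ of $G_0$ the number $m+1$. The result is an admissible graph $G'$ with $m+1$ faces.

The relative order of the three faces at each vertex has not changed, so neither have the cyclic orders (2). Therefore $G'$, with these cyclic orders, embeds in the oriented connected sum of the spheres containing $F(G)$ and $F(G_0)$. Either matching of the cut ends can be realized there, by rotating the gluing circle. So $F(G')$ is planar.

Start from $N_{k-r(k)}$ and apply this operation $r(k)$ times. We get an admissible graph on $N_k$ with $m=3+r(k)$ faces and planar ribbon surface. If that surface has $n$ boundary components, then $2-k=(2-n)+m$, so $n=k+3+r(k)$. Proposition 3 now proves part 2. ∎

## 4. The lower bound for orientable surfaces

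Let $g\ge1$, $W=DT^*\Sigma_g$ and $M=\partial W$. Then $\chi(W)=2-2g$ and $c_1(W)=0$. The signature $\sigma(W)$ is $0$ for $g=1$ and $1$ for $g\ge2$. In this section, homology and cohomology have real coefficients unless stated otherwise.

Suppose $\xi_{can}$ is supported by an open book whose page $F$ has genus one and $n$ boundary components. The map $\pi_1(F)\to\pi_1(M)$ is onto, and
$$H_1(M;\mathbb Z)=\mathbb Z^{2g}\oplus\mathbb Z/(2g-2)$$
needs $2g+1$ generators. Since $b_1(F)=n+1$, we recover the known bound $n\ge2g$.

**Assume from now on that $n=2g$.** We will derive a contradiction.

### 4.1. Tools

We use the following published results.

**(a)** Attach 2-handles to a symplectic filling along all binding components of a supporting open book, with the page framing. The new boundary fibers over $S^1$ with the capped-off page as fiber. The symplectic form extends over the resulting cobordism so as to be positive on these fibers [El, Theorem 1.1].

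**(b)** Let $\zeta$ be an oriented plane field with torsion Euler class on a closed oriented 3-manifold $Y$. Let $Z$ be a compact almost complex 4-manifold with boundary $Y$ and complex tangencies $\zeta$. Then
$$\theta(Y,\zeta)=c_1^2(Z)-2\chi(Z)-3\sigma(Z)$$
is independent of $Z$, and $\theta(-Y,\zeta)=-\theta(Y,\zeta)$ [Go, §4].

**(c)** A closed almost complex 4-manifold has $\chi+\sigma\equiv0\pmod4$. A closed smooth spin 4-manifold has $\sigma\equiv0\pmod{16}$, by Rokhlin's theorem. See [GS, Chapter 1].

**(d)** A closed symplectic 4-manifold with $b^+>1$ contains no smoothly embedded torus of positive square. This follows from Taubes' nonvanishing theorem [T] and the adjunction inequality [KM]; see [GS, §2.4].

We also need some standard elliptic fibrations over the disk. Put $E_0=T^2\times D^2$. For $q\ge1$, let $E_q\to D^2$ be the fibration with a section and a single singular fiber, of Kodaira type $I_q$. Each $E_q$ has a symplectic form that is positive on the fibers.

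For $q\ge1$, the monodromy of $E_q$ is the $q$-th power of a Dehn twist, and
$$\chi(E_q)=q,\qquad \sigma(E_q)=1-q,\qquad c_1(E_q)=0,\qquad \pi_1(E_q)=\mathbb Z .$$
The fundamental group of a regular fiber surjects onto $\pi_1(E_q)$. The space $E_q$ deformation retracts onto its singular fiber. For $q\ge2$, that fiber is a cycle of $q$ spheres of square $-2$.

### 4.2. Capping off the binding

Let $C$ be the cobordism in (a), which has $2g$ two-handles. Put $Z=W\cup C$ and $Y=\partial Z$. Then
$$\chi(Z)=2 .$$
The manifold $Y$ is a torus bundle over the circle. Let $T$ be a fiber and $A\in SL_2(\mathbb Z)$ the monodromy. Put $d=\dim\operatorname{coker}(A-I)$, so that $b_1(Y)=d+1$.

Choose an almost complex structure on $Z$, compatible with the symplectic form, for which the tangent planes $\zeta$ to the fibers of $Y$ are complex. Do the same on each $E_q$.

**Lemma 4.** One of the following holds, where the identifications preserve the oriented fibers.

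* **Case I:** $Y\cong-\partial E_0$, $\ b_1(Z)=d=2$, and $\sigma(Z)=2$.
* **Case II:** $Y\cong-\partial E_{10}$, $\ b_1(Z)=d=1$, $\ \sigma(Z)=1$, and $c_1(Z)$ is torsion.

*Proof.* The group $\pi_1(F)$ surjects onto $\pi_1(M)$, which surjects onto $\pi_1(C)$ and $\pi_1(Z)$. Hence
$$\pi_1(T)\to\pi_1(C)\quad\text{and}\quad\pi_1(T)\to\pi_1(Z)\quad\text{are onto.} \tag{5}$$
The map $H_1(T)\to H_1(C)$ factors through $\operatorname{coker}(A-I)$, so $b_1(C)\le d$.

Let $\kappa$ be the dimension of the kernel of $H_2(C,M)=\mathbb R^{2g}\to H_1(M)$. The class $[T]$ maps to the sum of the cores of the handles, a nonzero element of this kernel. So $\kappa\ge1$. The exact sequence of $(C,M)$ gives
$$b_1(M)-2g+\kappa=b_1(C)\le d\le2. \tag{6}$$

The quotient of $H_2(C)$ by the image of $H_2(M)$ has dimension $\kappa$. Both that image and $[T]$ lie in the radical of the intersection form of $C$. By additivity of the signature,
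$$|\sigma(Z)-\sigma(W)|=|\sigma(C)|\le\kappa-1. \tag{7}$$

If $g=1$, then $b_1(M)=3$. So (6) and (7) give $d=2$, $\kappa=1$ and $\sigma(Z)=0$.

If $g\ge2$, then $H_1(M)\to H_1(W)$ is an isomorphism. So the exact sequence of $(Z,W)$, together with (6) and (7), gives
$$1\le b_1(Z)=\kappa\le d,\qquad b_2(Z)=1+\kappa,\qquad |\sigma(Z)-1|\le\kappa-1 .$$
In particular, $d\in\{1,2\}$ for every $g$.

*Suppose $d=2$.* Then $A=I$ and $Y\cong-\partial E_0$. The almost complex structures on $Z$ and $E_0$ induce the same plane field on $Y$, so they glue. The closed manifold $Z\cup E_0$ has Euler characteristic $2$ and signature $\sigma(Z)$. By (c), $\sigma(Z)\equiv2\pmod4$. This excludes $g=1$. For $g\ge2$ it forces $\sigma(Z)=2$ and $\kappa=2$. This is Case I.

*Suppose $d=1$.* Then $g\ge2$, $\kappa=1$ and $\sigma(Z)=1$. The space $H_2(Z)$ is spanned by the zero section and $T$. The class $c_1(Z)$ vanishes on the zero section because $c_1(W)=0$. It vanishes on $T$ because $T$ is a symplectic torus of square zero. Therefore $c_1(Z)$ is torsion, and
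$$\theta(Y,\zeta)=0-4-3=-7 .$$

The matrix $A\neq I$ has eigenvalue $1$ and determinant $1$, so it is a nonzero power of a Dehn twist. Thus $Y\cong\pm\partial E_q$ for some $q\ge1$. We have
$$\theta(\partial E_q,\zeta)=-2q-3(1-q)=q-3 .$$
By (b), $-7=\pm(q-3)$. Since $q\ge1$, the sign is negative and $q=10$. This is Case II. ∎

### 4.3. A closed symplectic manifold

Let $E=E_0$ in Case I and $E=E_{10}$ in Case II. In both cases $\pi_1(E)=\mathbb Z^d$.

Let $s\subset Y$ be the belt circle of one of the handles of $C$. It is a section of $Y\to S^1$, and it bounds the cocore disk in $Z$. Compose the identification $Y\cong-\partial E$ with a fiberwise translation so that $s$ also bounds a section of $E$. Set
$$X=Z\cup_Y E .$$
The two disks bounded by $s$ form an embedded sphere $S\subset X$. It meets each fiber of $E$ transversely in one smooth point. Orient it so that $S\cdot T=1$.

**Lemma 5.** The map $\pi_1(E)\to\pi_1(X)$ is an isomorphism. The manifold $X$ has a symplectic form that restricts to the given form on $Z$ and to a positive multiple of the given form on $E$.

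*Proof.* Let $U\subset H^1(Y)$ be the subspace of classes that vanish on $s$. It has dimension $d$.

The restrictions $H^1(Z)\to H^1(Y)$ and $H^1(E)\to H^1(Y)$ are injective, because $\pi_1(T)$ surjects onto $\pi_1(Z)$ and $\pi_1(E)$. Their images lie in $U$, because $s$ bounds on both sides. Since $b_1(Z)=b_1(E)=d$,
$$\operatorname{im}H^1(Z)=\operatorname{im}H^1(E)=U. \tag{8}$$
The Mayer–Vietoris sequence now gives $b_1(X)=d$. By (5) and van Kampen's theorem, $\pi_1(E)=\mathbb Z^d$ surjects onto $\pi_1(X)$. This surjection must be an isomorphism.

Let $\omega_0$ and $\omega_1$ be the restrictions to $Y$ of the symplectic forms of $Z$ and $E$. By (8) and Stokes' theorem, both classes $[\omega_i]$ annihilate $U$ under the cup product. By Poincaré duality, the annihilator of $U$ in $H^2(Y)$ is a line. Both classes are positive on $T$. After rescaling the form on $E$, we may therefore write $\omega_1-\omega_0=\mathrm d\beta$.

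Let $\vartheta:Y\to S^1$ be the fibration, oriented so that $\mathrm d\vartheta\wedge\omega_0>0$. On $[0,1]\times Y$, with coordinate $t$ on the first factor, consider
$$\Omega=\omega_0+\mathrm d(t\beta)+K\,\mathrm dt\wedge \mathrm d\vartheta .$$
This form is closed. On each torus fiber it restricts to $(1-t)\omega_0+t\omega_1$, which is positive. Hence $\Omega$ is symplectic for large $K$.

On the two boundary components, $\Omega$ restricts to $\omega_0$ and $\omega_1$. A symplectic form near a cooriented hypersurface is determined, up to symplectomorphism, by its restriction to the hypersurface. So $Z$, this collar and $E$ glue symplectically. ∎

Let $\widetilde X$ be a connected double cover of $X$. By Lemma 5, $b_1(\widetilde X)=b_1(X)=d$. The Euler characteristic and the signature both double in the cover. Using $b_2=\chi-2+2b_1$, we obtain the following values.

| | $b_1(X)$ | $\chi(X)$ | $\sigma(X)$ | $b^+(X)$ | $b^-(\widetilde X)$ |
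|---|---|---|---|---|---|
| Case I | 2 | 2 | 2 | 3 | 1 |
| Case II | 1 | 12 | $-8$ | 2 | 20 |

Resolving the intersection point of $S$ with a regular fiber gives an embedded torus of square $S^2+2$. Since $b^+(X)>1$, (d) gives
$$S^2\le-2. \tag{9}$$
The sphere $S$ lifts to two disjoint spheres $S_0,S_1\subset\widetilde X$, each of square $S^2$.

### 4.4. Case I is impossible

By (9), the spheres $S_0$ and $S_1$ span a negative definite plane in $H_2(\widetilde X)$. This contradicts $b^-(\widetilde X)=1$.

### 4.5. Case II is impossible

We first show that $S^2=-2$. By Lemma 5, the singular fiber of $E_{10}$ lifts to a connected cycle of twenty spheres $R_0,\dots,R_{19}$ of square $-2$. Number them cyclically so that $S_0$ meets $R_0$. Then $S_1$ meets $R_{10}$.

The class $R=\sum_iR_i$ is orthogonal to every $R_i$, so $R^2=0$. It is nonzero because $R\cdot S_0=1$. Define
$$D=S_1-S_0+\frac12\sum_{i=1}^{19}\min(i,20-i)\,R_i .$$
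Then
$$D\cdot R_0=-1+\tfrac12(1+1)=0,\qquad D\cdot R_{10}=1+\tfrac12(9-20+9)=0 .$$
For every other $i$, the product $D\cdot R_i$ is the second difference of a linear function, and so is zero. It follows that
$$D^2=D\cdot(S_1-S_0)=2S^2+5 .$$

The classes $R_1,\dots,R_{19}$ span a negative definite subspace of dimension $19$. If $D^2<0$, adding $D$ gives a negative definite subspace of dimension $20=b^-(\widetilde X)$. Its orthogonal complement would then be positive definite. But that complement contains the nonzero class $R$ of square zero. So $2S^2+5\ge0$, and (9) gives $S^2=-2$.

We now show that $X$ is spin. By (8) and the Mayer–Vietoris sequence, the kernel of
$$H^2(X)\to H^2(Z)\oplus H^2(E)$$
is isomorphic to $H^1(Y)/U$, which is one-dimensional. This kernel contains the nonzero class $PD[T]$, since $T$ can be pushed off either piece. It also contains $c_1(X)$, since $c_1(Z)$ is torsion and $c_1(E)=0$. Hence $c_1(X)=\lambda\,PD[T]$, where
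$$\lambda=\langle c_1(X),S\rangle\equiv S^2\equiv0\pmod 2 .$$

Since $H_1(X;\mathbb Z)=\mathbb Z$, the group $H^2(X;\mathbb Z)$ is torsion-free. So the equality $c_1(X)=\lambda\,PD[T]$ holds integrally, and $w_2(X)=0$. Thus $X$ is a closed smooth spin 4-manifold of signature $-8$, which contradicts Rokhlin's theorem.

Both cases are impossible, so $n\ge2g+1$. Together with Theorem B(1), this proves the first formula of Theorem A. ∎

## 5. The lower bound for nonorientable surfaces

We use two more published results.

**(e)** Suppose a contact 3-manifold is supported by a planar open book with page $F$. Then every strong symplectic filling is diffeomorphic, preserving orientation, to a Lefschetz fibration over $D^2$ with fiber $F$ (Wendl [W, Theorem 1]).

**(f)** Let $N$ be a closed nonorientable surface embedded in a closed oriented simply connected 4-manifold, with normal Euler number $e(N)$. If $x$ is an integral lift of its mod $2$ homology class, then
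$$x^2\equiv e(N)+2\chi(N)\pmod 4 .$$
This is the generalized Whitney congruence [Y].

Suppose $(ST^*N_k,\xi_{can})$ is supported by an open book whose page $F$ is planar with $n$ boundary components. By (e), $W=DT^*N_k$ is a Lefschetz fibration with fiber $F$ and some vanishing cycles $\gamma_1,\dots,\gamma_m$. Comparing Euler characteristics gives $n=k+m$. It remains to show that $m\ge3+r(k)$.

With coefficients in $\mathbb Z$ or $\mathbb Z/2$, the group $H_2(W)$ is the group of linear relations among the $[\gamma_i]$ in $H_1(F)$. Since $H_2(W;\mathbb Z)=0$, the $[\gamma_i]$ are linearly independent over $\mathbb Z$. The zero section is nonzero in $H_2(W;\mathbb Z/2)$. It therefore corresponds to a relation
$$\sum_{i\in I}[\gamma_i]=0\in H_1(F;\mathbb Z/2),\qquad I\ne\emptyset .$$

A simple closed curve in a planar surface divides the boundary components into two sets. Its mod $2$ class determines this partition, and the partition determines its integral class up to sign. So $|I|=1$ would give $[\gamma_i]=0$ over $\mathbb Z$, and $|I|=2$ would give $[\gamma_i]=\pm[\gamma_j]$. Both contradict independence. Hence $|I|\ge3$.

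Now cap off the boundary components of the fibers with disks. The Lefschetz handles are then attached to $S^2\times D^2$ along $(-1)$-framed unknots in distinct fibers. This gives embeddings
$$W\subset (S^2\times D^2)\,\#\,m\overline{\mathbb{CP}}{}^2\subset (S^2\times S^2)\,\#\,m\overline{\mathbb{CP}}{}^2 .$$
Let $f$ be the class of the sphere fiber. Let $e_i$ be the exceptional class formed by the core of the $i$-th handle and a disk in its fiber. These classes form a basis for $H_2$ of the middle manifold, with $f^2=f\cdot e_i=0$ and $e_i\cdot e_j=-\delta_{ij}$.

Modulo $2$, the zero section passes over exactly the handles indexed by $I$. So its class has an integral lift
$$x=\varepsilon f+\sum_{i\in I}e_i,\qquad\varepsilon\in\{0,1\},$$
and $x^2=-|I|$. The normal Euler number of the zero section is $-\chi(N_k)$. By (f),
$$-|I|\equiv\chi(N_k)=2-k\pmod4 .$$

The least integer that is at least $3$ and congruent to $k-2$ modulo $4$ is $3+r(k)$. Therefore $m\ge|I|\ge3+r(k)$. Together with Theorem B(2), this proves the second formula of Theorem A. ∎
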